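\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{topsep=0ex,itemsep=0.5ex,parsep=0ex}
\setlist[enumerate]{topsep=0ex,itemsep=0.5ex,parsep=0ex}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mar}{mar}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\ds}[1]{\mathbb{#1}}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

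\begin{document}

\title{\bf Scattering Partitions Exist for Bounded Treewidth\\ but not for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scattering partition divides a weighted graph into connected parts of bounded weak diameter so that every short shortest path meets a bounded number of parts. Filtser conjectured that every proper minor-closed class has such partitions at every scale. We disprove this conjecture, using planar graphs with unique shortest paths. We then determine exactly where it holds: for weightings with unique shortest paths, a minor-closed class has scattering partitions if and only if it has bounded treewidth. If ties between shortest paths are allowed, the conjecture fails even for bounded treewidth.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

\section{Introduction}

Scattering partitions were introduced by Filtser~\cite{Filtser}. Roughly speaking, a weighted graph is $(\sigma,\tau)$-scatterable if, for every $\Delta$, it can be divided into connected parts of weak diameter at most $\Delta$ so that each shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ parts. See Section~\ref{secScatter} for the formal definition. Filtser showed that the Steiner point removal problem can be solved with constant distortion in any graph whose induced subgraphs are all $(O(1),O(1))$-scatterable. He constructed scattering partitions for trees and cactus graphs, among others, and proposed the following.

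\begin{conjecture}[\cite{Filtser}]\label{conj}
For every proper minor-closed class $\scr{G}$, there exist $\sigma$ and $\tau$ such that every weighting of every graph in $\scr{G}$ is $(\sigma,\tau)$-scatterable.
\end{conjecture}

Hershkowitz and Li~\cite{HL} constructed scattering partitions for series-parallel graphs, that is, for treewidth at most 2. Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST1,CCLMST2} proved a relaxation of Conjecture~\ref{conj}, in which a shortest path may be traded for an approximately shortest path with the same ends. This was enough to solve the Steiner point removal problem for all proper minor-closed classes. To our knowledge, the conjecture itself has remained open, both for planar graphs and for graphs of treewidth 3.

We show that the conjecture is false, so that the relaxation cannot be avoided.

\begin{theorem}\label{mainPlanar}
For all integers $\sigma,\tau\geq 1$, there is a weighted planar graph with unique shortest paths and at most $2^{2^{O(\sigma\tau)}}$ vertices that is not $(\sigma,\tau)$-scatterable.
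\end{theorem}

It is natural to ask for which classes the conjecture does hold. Our starting point here is the following result on Assouad--Nagata dimension, due to Distel~\cite{Distel} and independently Liu~\cite{Liu}. It strengthens earlier work of Bonamy et al.~\cite{Bonamy} on asymptotic dimension.

\begin{theorem}[\cite{Distel,Liu}]\label{ANtw}
For every integer $k\geq 0$ there is a constant $c_k$ such that, for every weighted graph $G$ of treewidth at most $k$ and every $r>0$, there is a $2$-colouring of $V(G)$ in which every monochromatic $r$-walk has weak diameter at most $c_kr$.
\end{theorem}

A shortest path may change colour arbitrarily often in such a colouring. We show that this can be repaired, provided that ties between shortest paths have been broken.

\begin{theorem}\label{mainTw}
For every integer $k\geq 0$ there exists $\sigma_k$ such that every weighted graph with treewidth at most $k$ and unique shortest paths is $(\sigma_k,6(k+2)^3)$-scatterable.
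\end{theorem}

A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS5}. Theorems~\ref{mainPlanar} and~\ref{mainTw} therefore give an exact characterisation.

\begin{corollary}\label{dichotomy}
The following are equivalent for a minor-closed class $\scr{G}$:
\begin{enumerate}[(a)]
\item there exist $\sigma$ and $\tau$ such that every weighting with unique shortest paths of a graph in $\scr{G}$ is $(\sigma,\tau)$-scatterable;
\item $\scr{G}$ has bounded treewidth.
\end{enumerate}
\end{corollary}

Shortest paths can always be made unique by an arbitrarily small perturbation of the weights. Nevertheless, our last result shows that this hypothesis cannot be removed from Theorem~\ref{mainTw}.

\begin{theorem}\label{mainTies}
For all integers $\sigma,\tau\geq 1$, there is a weighted graph of treewidth at most $63$ that is not $(\sigma,\tau)$-scatterable.
\end{theorem}

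The proof of Theorem~\ref{mainTw} is built on the main idea of Distel~\cite{Distel}. He completes each bag of a tree-decomposition to a \emph{weighted torso}, whose edges record exact distances, and then colours from the root downwards, letting earlier decisions take priority. We replace each short torso edge by the shortest path that it represents, and colour that whole path as soon as both of its ends appear in a bag. Diestel and M\"uller~\cite{DM} enlarged bags by shortest paths for a different purpose. Reducing the problem to a single cut that short shortest paths cross only boundedly often is in the spirit of the scattering chops of Hershkowitz and Li~\cite{HL}.

This argument needs only boundedly many shortest paths to pass through each separator. The counterexample to Conjecture~\ref{conj} is designed around the failure of that property in planar graphs. It is assembled from nested pieces that preserve the relevant distances exactly, and it uses just three trees of shortest paths. These are arranged so that, wherever a part stops, a path in one of the trees leaves the part and then returns to it. A wide bundle of parallel shortest paths then forces the part to continue into a smaller copy of the construction, where the same thing happens again. Our description by three edge colours and three coordinates resembles Schnyder woods~\cite{Schnyder}, although we use no results about them.

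\subsection{Basic definitions}

All graphs are finite. A \defn{tree-decomposition} of a graph $G$ is a family $(B_t:t\in V(T))$ of subsets of $V(G)$, called \defn{bags} and indexed by a tree $T$, with two properties: each edge has both ends in some bag, and for each vertex the nodes whose bags contain it form a nonempty subtree. Its \defn{width} is $\max_t|B_t|-1$, and the \defn{treewidth} of $G$ is the least possible width. We use the standard fact that, for every connected subgraph of $G$, the nodes whose bags meet it form a subtree. In a rooted tree, a node counts as its own ancestor, and a path is \defn{downward} if each of its nodes after the first is a child of the previous one.

\subsection{Weighted graphs and scattering partitions}\label{secScatter}

A \defn{weighted graph} has a positive real weight on each edge. The \defn{length} of a path is its total weight, and $\dist(u,v)$ is the least length of a path from $u$ to $v$. A weighted graph has \defn{unique shortest paths} if no two vertices are joined by two different shortest paths. The \defn{weak diameter} of a set of vertices is the largest distance between two of them, measured in the whole graph. An \defn{$r$-walk} is a sequence of vertices in which consecutive terms are at distance at most $r$.

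A partition of $V(G)$ is \defn{$(\sigma,\tau,\Delta)$-scattering} if:
\begin{enumerate}[(a)]
\item each part induces a connected subgraph and has weak diameter at most $\Delta$; and
\item each shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ parts.
\end{enumerate}
The weighted graph $G$ is \defn{$(\sigma,\tau)$-scatterable} if it has such a partition for every $\Delta>0$.

\section{Scattering Partitions on Tree-Decompositions}

Throughout this section, $G$ is a connected weighted graph with unique shortest paths, $(B_t:t\in V(T))$ is a tree-decomposition of $G$ of width at most $k$, and $\rho>0$. A path is \defn{short} if it is a shortest path and has length at most $\rho$. Single vertices are short paths. An edge \defn{crosses} a set of vertices if exactly one of its ends is in the set.

Let the \defn{hull} $H_t$ be the set of vertices lying on short paths with both ends in $B_t$. Note that $B_t\subseteq H_t$, and that each vertex of $H_t$ is within distance $\rho/2$ of $B_t$.

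\begin{lemma}\label{hulls}
The family $(H_t:t\in V(T))$ is a tree-decomposition of $G$. Moreover, let $P$ be a short path with one end in $B_x$ and the other in $B_y$. Then:
\begin{enumerate}[(a)]
\item each vertex of $P$ lies in $H_t$ for some node $t$ on the path from $x$ to $y$ in $T$; and
\item for each $t\in V(T)$, at most $(k+1)(k+2)$ edges of $P$ cross $H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $P$, and choose $z$ with $v\in B_z$. Suppose that a node $t$ lies both on the path from $x$ to $z$ and on the path from $y$ to $z$. Then $B_t$ meets each of the two subpaths of $P$ from $v$ to an end of $P$. Subpaths of short paths are short, so $v\in H_t$.

Taking $t$ to be the median of $x,y,z$ proves (a). Taking $x=y$ shows that if $v\in H_x$ and $v\in B_z$, then $v\in H_t$ for all $t$ between $x$ and $z$. So the nodes whose hulls contain $v$ form a subtree, and the hulls form a tree-decomposition.

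Finally, $H_t$ is the union of the vertex sets of at most $\binom{k+2}{2}$ short paths. Since shortest paths are unique, each of them meets $P$ in a subpath or not at all, and so is crossed by at most two edges of $P$. This proves (b).
\end{proof}

We shall cut each hull at some threshold distance from a given set. The next lemma chooses the thresholds so that they rarely jump over a value that stays relevant.

\begin{lemma}\label{thresholds}
Let $T$ be a rooted tree, let $s\geq 1$, and for each $t\in V(T)$ let $S_t$ be a set of at most $s$ integers. Then there is a map $\theta:V(T)\to\{1,\dots,2^s\}$ such that:
\begin{enumerate}[(a)]
\item $\theta(t)\notin S_t$ for each $t\in V(T)$; and
\item if $R$ is a downward path and $a\in S_t$ for all $t\in V(R)$, then the sign of $\theta(t)-a$ changes at most $s-1$ times along $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order each set $S_t$, working downwards from the root. The elements shared with the set at the parent come first, in the order they have there. The others follow in any order.

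Let $a_1,\dots,a_q$ be the elements of $S_t$ in this order, and let $J_0:=\{1,\dots,2^s\}$. For $j=1,\dots,q$, let $J_j$ be the lower half of $J_{j-1}$, unless that half contains $a_j$, in which case let $J_j$ be the upper half. Set $\theta(t):=\min J_q$. Since $a_j\notin J_j$ and $\theta(t)\in J_j$ for each $j$, (a) holds.

As $J_j$ is an interval of integers, the sign of $\theta(t)-a_j$ is determined by the sequence $a_1,\dots,a_j$. In the situation of (b), the list of elements preceding $a$ can only lose elements as we move down $R$. It initially has at most $s-1$ elements, so (b) holds.
\end{proof}

\begin{proposition}\label{chop}
Let $s:=3(k+1)$, and let $A\subseteq V(G)$ be nonempty. Then there is a set $Z\supseteq A$ such that each vertex of $Z$ is within distance $2^{s+1}\rho$ of $A$, and each short path has fewer than $6(k+2)^3$ edges crossing $Z$.
\end{proposition}

\begin{proof}
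Set $\phi(v):=\dist(v,A)/(2\rho)$. Let $S_t$ be the set of integers $a$ such that $|\phi(v)-a|<1$ for some $v\in H_t$. Each such integer is at distance less than $5/4$ from $\phi(b)$ for some $b\in B_t$, so $|S_t|\leq s$. Root $T$ arbitrarily, and let $\theta$ be given by Lemma~\ref{thresholds}. For $v\in V(G)$, let $g(v)$ be the node closest to the root whose hull contains $v$. Define
\[Z:=\{v\in V(G):\phi(v)<\theta(g(v))\}.\]
Since $1\leq\theta\leq 2^s$, the set $Z$ contains $A$ and lies within distance $2^{s+1}\rho$ of $A$.

Let $P$ be a short path with ends in $B_x$ and $B_y$. The values of $\phi$ on $P$ lie in an interval of length $1/2$, so there is an integer $a$ with $|\phi(v)-a|<1$ for all $v\in V(P)$. Let $T_P$ be the subtree of nodes whose hulls meet $P$. For each $t\in V(T_P)$ we have $a\in S_t$, and thus $\theta(t)\neq a$. Hence a vertex $v$ of $P$ is in $Z$ if and only if $\theta(g(v))>a$.

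Let $R_x$ and $R_y$ be the downward paths from the top node of $T_P$ to $x$ and to $y$. For each $v\in V(P)$, the node $g(v)$ lies in $T_P$, and by Lemma~\ref{hulls}(a) it is an ancestor of $x$ or $y$. So $g(v)$ lies on $R_x$ or $R_y$. Call an edge of $R_x\cup R_y$ a \defn{switch} if $\theta-a$ has different signs at its two ends. There are at most $2(s-1)$ switches.

Suppose that an edge $uv$ of $P$ crosses $Z$. Some hull contains both $u$ and $v$, so we may assume that $g(u)$ is an ancestor of $g(v)$. Then $u$ lies in every hull on the path from $g(u)$ to $g(v)$. This path is contained in $R_x$ or $R_y$, and it contains a switch. If $t$ is the upper end of that switch, then $u\in H_t$ and $v\notin H_t$. By Lemma~\ref{hulls}(b), the number of such edges $uv$ is at most $2(s-1)(k+1)(k+2)<6(k+2)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTw}]
We may treat each component separately. Let $s:=3(k+1)$ and $\sigma_k:=(c_k+1)(2^{s+2}+1)$. Given $\Delta>0$, set $\rho:=\Delta/\sigma_k$ and $r:=(2^{s+2}+1)\rho$. Take the colouring from Theorem~\ref{ANtw}, let $A$ be a nonempty colour class, and let $Z$ be given by Proposition~\ref{chop}. Delete all edges that cross $Z$ and all edges of weight greater than $\rho$. The vertex sets of the remaining components are our parts.

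The parts are connected, and each short path meets at most $6(k+2)^3$ of them. A part outside $Z$ avoids $A$, so any two of its vertices are joined by a monochromatic $r$-walk. Thus it has weak diameter at most $c_kr$. In a part inside $Z$, any two vertices are joined by a $\rho$-walk in $Z$. Moving each term to a nearest vertex of $A$ gives a monochromatic $r$-walk. So this part has weak diameter at most $c_kr+2^{s+2}\rho\leq\Delta$.
\end{proof}

\section{Tiles}

We now set up the language for the counterexample. From here on, colours are elements of $\ds{Z}_3$ and are assigned to edges. We index the coordinates of $\ds{R}^3$ by $\ds{Z}_3$, and write $\|\cdot\|$ for the maximum norm. For $x\in\ds{R}^3$, let
\[\mar_i(x):=x_i-\max(|x_{i-1}|,|x_{i+1}|).\]

We work with directed graphs drawn in a disc without crossings. Such a graph may have \defn{ports}, which are half-edges that join a vertex to the boundary of the disc and are directed as either \defn{entering} or \defn{leaving}. A vertex with a port is a \defn{terminal}. Every edge and port has a colour, and every vertex $v$ has a \defn{potential} $F(v)\in\ds{R}^3$. The \defn{margin} of an edge of colour $i$ from $u$ to $v$ is $\mar_i(F(v)-F(u))$. Such an object is a \defn{tile} if:
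\begin{enumerate}[(T1)]
\item every edge has positive margin;
\item each vertex has at most one entering edge or port of each colour; and
\item $\|F(v)\|\leq 1$ for every terminal $v$.
\end{enumerate}
A tile remains a tile if we reflect its drawing, delete ports, or cyclically shift both the colours and the coordinates. We regard a tile as a weighted planar graph by ignoring ports and directions, and giving each edge $uv$ the weight $\|F(v)-F(u)\|$. Words such as ``component'' refer to this undirected graph.

\begin{observation}\label{geodesic}
In a tile, $\|F(v)-F(u)\|\leq\dist(u,v)$ for all vertices $u,v$. A directed path of colour $i$ from $u$ to $v$ has length $F_i(v)-F_i(u)$, and is the unique shortest path between $u$ and $v$.
\end{observation}

\begin{proof}
The first claim is the triangle inequality. By (T1), traversing an edge increases $F_i$ by at most the weight of that edge, with equality exactly when the edge has colour $i$ and is traversed forwards. So a path from $u$ to $v$ has length at least $F_i(v)-F_i(u)$, with equality exactly when it is a directed path of colour $i$. By (T2), there is at most one such path.
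\end{proof}

We use two elementary tiles. A \defn{point} is a single vertex of potential $0$, with any ports allowed by (T2). A \defn{crossing} consists of a directed path of colour $j$ on $k$ vertices, whose $t$-th vertex has potential $t/k$ times the $j$-th standard basis vector. It has an entering port of colour $j$ at its start, and a leaving port of colour $j$ at its end. For some colour $i\neq j$, each vertex also has an entering port of colour $i$ on one side of the path and a leaving port of colour $i$ on the other side.

Larger tiles are built from diagrams. A \defn{diagram} $D$ is a coloured directed graph in a disc, with ports and potentials as above, in which every edge has margin at least $1$ and every edge and port has a positive integer \defn{multiplicity}. Multiplicities are $1$ unless stated otherwise. To \defn{assemble} $D$, replace each edge and port by as many side-by-side copies as its multiplicity. Then replace each vertex $v$ by a tile $T_v$ whose ports match the copies at $v$ in colour, direction and cyclic order.

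\begin{lemma}\label{assemble}
Let $D$ be a diagram whose potentials have norm at most $\beta$ at terminals, where $\beta\geq 1$, and norm at most $\gamma$ everywhere. Assemble $D$, and give each vertex $u$ of $T_v$ the potential
\[F(u):=\frac{1}{2\beta}\Big(F_D(v)+\frac15F_{T_v}(u)\Big).\]
Then the result is a tile. If $\|F(u)\|\leq\lambda$, then $\|F_{T_v}(u)\|\leq 5(2\beta\lambda+\gamma)$.
\end{lemma}

\begin{proof}
Edges inside $T_v$ keep a positive margin. An edge between two of the inserted tiles joins terminals of those tiles. Before division by $2\beta$, each coordinate of its potential difference is therefore within $2/5$ of the value in $D$, so its margin is at least $1/5$. This gives (T1). Property (T2) is inherited from the tiles $T_v$, and (T3) holds since $\beta+1/5\leq 2\beta$. The last claim is immediate.
\end{proof}

\section{Scattering Partitions on Planar Graphs}\label{secPlanar}

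A tile has \defn{type $(i,k,\ell)$} if its ports, in one of the two cyclic directions, are:
\begin{center}
$k$ entering of colour $i$;\quad $\ell$ entering of colour $i+1$;\quad $k$ leaving of colour $i$;\quad one entering of colour $i-1$,
\end{center}
and it comes with $k$ disjoint directed paths of colour $i$ that join the entering ports of colour $i$ to the leaving ports. These paths are its \defn{strands}. A set $A$ of vertices is \defn{$\lambda$-admissible} if it contains all vertices of all strands, and $\|F(v)\|\leq\lambda$ for each $v\in A$. The reader should think of $A$ as the union of those parts of a partition that meet the strands. We always take $\lambda$ to be a positive integer.

A \defn{$j$-route} in a tile $T$ is a directed path of colour $j$, possibly a single vertex, that starts at a terminal with an entering port of colour $j$. A \defn{triple} consists of one $j$-route $P_j$ for each $j\in\ds{Z}_3$. Given a set $A$, the \defn{score} of the triple is the number of pairs $(j,C)$ such that $C$ is a component of $T-A$ that meets $P_j$. A component of $T-A$ is \defn{inner} if it contains no terminal, and the \defn{inner score} counts only inner components. If $T$ is inserted into a larger tile, its inner components have no edges to the outside, so they remain components.

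We construct two kinds of tile.
\begin{itemize}
\item An \defn{$(n,\lambda)$-gadget} of \defn{width} $k$ is a tile of type $(i,k,1)$ in which, for every $\lambda$-admissible set, some triple has score at least $n$.
\item An \defn{$(n,\lambda)$-comb} is a tile of type $(i,k,\ell)$ with the following property. For every $\lambda$-admissible set and every entering port of colour $i+1$, some triple whose $(i+1)$-route starts at that port has inner score at least $n$.
\end{itemize}
By shifting colours, existence for one value of $i$ gives existence for all three. Our aim is to make $n$ arbitrarily large. The first two lemmas turn gadgets into combs, and the third turns combs into better gadgets.

For $i\in\ds{Z}_3$, let $a_i$ be the vector with $i$-th coordinate $2$ and other coordinates $-1$. Then $a_0+a_1+a_2=0$ and $\mar_i(a_i)=1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=stealth]
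\foreach \y in {0,2,4} {\draw[red,->] (-4.2,\y)--(4.8,\y);}
\draw[blue,->] (0,-2)--(0,-1.15);
\draw[blue,line width=1.8pt] (0,-1)--(0,4);
\draw[red,->] (-3,0)--(-0.18,0.94);
\draw[red,->] (-3,2)--(-0.18,2.94);
\draw[ForestGreen,->] (4.5,6)--(3,4)--(0.14,1.14);
\draw[ForestGreen,->] (4.5,6)--(1,4)--(0.14,3.14);
\draw[ForestGreen,->] (5.2,6.7)--(4.62,6.12);
\foreach \x/\y in {-3/0,-3/2,-3/4,0/-1,0/0,0/1,0/2,0/3,0/4,1/2,1/4,3/4,4.5/6} {\fill (\x,\y) circle (0.11);}
\node[below right] at (0,1.1) {$g_1$};
\node[below right] at (0,3.1) {$g_2$};
\node[right] at (4.5,5.8) {$z$};
\begin{scope}[xshift=11cm,yshift=-1cm]
\draw[blue,->] (0,7.3)--(0,-0.7);
\draw[red,->] (6,7.3)--(6,-0.7);
\draw[blue,->] (0,6)--(2.82,3.65);
\draw[red,line width=1.8pt,->] (6,5.5)--(3.18,3.62);
\draw[ForestGreen,line width=1.8pt,->] (7.5,0.2)--(6,1)--(3.18,3.35);
\draw[red,line width=1.8pt,->] (3,3.5)--(0,1.5)--(-1.5,1.5);
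\foreach \x/\y in {0/6,0/1.5,6/5.5,6/1,3/3.5} {\fill (\x,\y) circle (0.13);}
\node[left] at (0,6) {$q_{j-1}$};
\node[below right] at (0,1.5) {$w_{j-1}$};
\node[right] at (6,5.5) {$q_j$};
\node[above right] at (6,1) {$w_j$};
\node[above] at (3,3.8) {$p_j$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig}Left: the diagram of Lemma~\ref{row} for $m=2$, not to scale. Right: the surroundings of $p_j$ in the diagram of Lemma~\ref{tube}. Red, green and blue are the colours $i,i+1,i-1$ on the left and $j,j+1,j-1$ on the right. Thick edges have multiplicity $k$.}
\end{figure}

\begin{lemma}\label{row}
Let $m:=nk+1$. If there is an $(n,120m\lambda)$-gadget of width $k$, then there is an $(n,\lambda)$-comb of type $(i,m+1,1)$.
\end{lemma}

\begin{proof}
We draw a diagram with straight edges in the plane, giving a vertex at $(x,y)$ the potential $xa_i+ya_{i-1}$; see Figure~\ref{fig}. The directions $(1,0)$, $(0,1)$ and $(-1,-1)$ thus correspond to $a_i$, $a_{i-1}$ and $a_{i+1}$. Let $g_s:=(0,2s-1)$ for $s\in\{1,\dots,m\}$. The diagram consists of the following.
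\begin{itemize}
\item For $s\in\{0,\dots,m\}$, a \defn{rail} of colour $i$ directed to the right along the line $y=2s$. Its vertices are at $x=-3$, at $x=0$, and at the odd $x$ with $0<x<2s$. It has an entering port on the left and a leaving port on the right.
\item A path of colour $i-1$ and multiplicity $k$ through $(0,-1),(0,0),(0,1),\dots,(0,2m)$. It has an entering port of multiplicity $1$ at $(0,-1)$, drawn from below.
\item For $s\in\{1,\dots,m\}$, an edge of colour $i$ from $(-3,2s-2)$ to $g_s$.
\item For $s\in\{1,\dots,m\}$, a path of colour $i+1$ in direction $(-1,-1)$ from $(2m-2s+1,2m)$ to $g_s$, through the rail vertices on this segment.
\item A vertex $z:=(4m,4m)$ with an entering port of colour $i+1$, drawn from above, and an edge of colour $i+1$ to the start of each of these $m$ paths.
\end{itemize}
There are no crossings. The edges in the third item have potential difference $3a_i+a_{i-1}$, and so have margin $1$. The edges at $z$ have potential difference $2ma_{i+1}-da_i$ with $1\leq d\leq 2m-1$, and so have margin $2m-d\geq 1$. Every other edge of colour $j$ has potential difference a positive integer multiple of $a_j$. All potentials have norm at most $8m$.

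Assemble the diagram with a gadget of type $(i-1,k,1)$ at each $g_s$, a crossing at each $(0,2s)$, and points elsewhere. In the crossing at $(0,2m)$ we delete the leaving ports of colour $i-1$. The gadgets fit, because the edges of colours $i$ and $i+1$ reach $g_s$ from opposite sides. By Lemma~\ref{assemble} with $\beta=\gamma=8m$, we obtain a tile $T$ of type $(i,m+1,1)$ whose strands are the rails. The strands of the gadgets link up into $k$ routes of colour $i-1$, each passing through all $m$ gadgets. Call these routes \defn{passes}.

Let $A$ be $\lambda$-admissible. No gadget contains a terminal of $T$, and every edge leaving or entering a gadget has its other end on a rail, hence in $A$. So each component of a gadget minus $A$ is an inner component of $T-A$.

Suppose that $A$ contains all strands of some gadget. Since $5(16m\lambda+8m)\leq 120m\lambda$, the restriction of $A$ to that gadget is $120m\lambda$-admissible. Take a triple of score at least $n$ in the gadget. Its routes extend backwards to routes of $T$, along a rail, through $z$, and along a pass. The resulting triple has inner score at least $n$.

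Otherwise, each of the $m>nk$ gadgets has a strand with a vertex outside $A$. So one of the $k$ passes has a vertex outside $A$ in more than $n$ different gadgets. Any triple containing this pass has inner score at least $n$.
\end{proof}

\begin{lemma}\label{comb}
If there is an $(n,90k\lambda)$-comb of type $(i,k,1)$, then there is an $(n,\lambda)$-comb of type $(i,k,k)$.
\end{lemma}

\begin{proof}
Take a directed path $r_1,\dots,r_k$ of colour $i$ and multiplicity $k$, with $F(r_t):=ta_i$. Give it an entering port at $r_1$ and a leaving port at $r_k$, both of colour $i$ and multiplicity $k$. On one side of the path, give each $r_t$ an entering port of colour $i+1$. On the other side, add a vertex $z$ of potential $-3ka_{i-1}$, with an entering port of colour $i-1$ and an edge of colour $i-1$ to each $r_t$. The edge $zr_t$ has margin $3k-2t\geq 1$, and all potentials have norm at most $6k$.

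Assemble this diagram with a point at $z$ and the given comb at each $r_t$, using $\beta=\gamma=6k$. The strands are the concatenations of the strands of the inserted combs. Since $5(12k\lambda+6k)\leq 90k\lambda$, a $\lambda$-admissible set restricts to a $90k\lambda$-admissible set in each of them. For the port at $r_t$, take a triple of inner score at least $n$ in the comb at $r_t$. Extend its $i$-route backwards along a strand, and its $(i-1)$-route backwards to $z$.
\end{proof}

The next lemma is the heart of the construction. We place combs along a long tube so that the strands of each comb run \emph{back} into the previous comb. An admissible set contains the strands of the first comb but not those of the last. At the transition, some route leaves the set and then re-enters it.

\begin{lemma}\label{tube}
If there is an $(n,3375\lambda^2)$-comb of type $(i,k,k)$, then there is an $(n+1,\lambda)$-gadget of width $k$.
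\end{lemma}

\begin{proof}
Let $M:=15\lambda$. Our diagram has vertices $q_j$ for $-1\leq j\leq M$, $w_j$ for $-1\leq j<M$, and $p_j$ for $0\leq j\leq M$. Integers used as colours are read modulo $3$. The following directed edges are present whenever both ends exist:
\begin{itemize}
\item $q_jw_j$, $w_jq_{j+3}$ and $q_jp_{j+1}$, of colour $j$ and multiplicity $1$;
\item $q_jp_j$, of colour $j$ and multiplicity $k$;
\item $p_{j+1}w_j$ and $w_jp_j$, of colour $j+1$ and multiplicity $k$.
\end{itemize}
There are entering ports at $q_{-1},q_0,q_1$, of colours $-1,0,1$ and multiplicities $1,k,1$. There is a leaving port at $w_{-1}$, of colour $0$ and multiplicity $k$.

\emph{The drawing.} For each colour $c$, the vertices $q_j,w_j$ with $j\equiv c$ form a directed path, which we call \defn{lane} $c$. Draw the three lanes downwards on a vertical cylinder. Place $p_j$ between lanes $j-1$ and $j$. Its neighbours are consecutive vertices $q_{j-1},w_{j-1}$ of one lane and consecutive vertices $q_j,w_j$ of the other (except that $w_M$ is absent). The neighbours of $p_{j+3}$ are lower on both lanes, so there are no crossings; see Figure~\ref{fig}. Draw the entering ports along the lanes from the top of the cylinder. Draw the leaving port from $w_{-1}$ to the top between lanes $1$ and $-1$, passing above $p_2$. Capping the bottom of the cylinder gives a disc, with ports in the order required for type $(0,k,1)$.

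\emph{The potentials.} Listing coordinates in the order $(F_j,F_{j+1},F_{j+2})$, set
\[F(q_j):=(Mj,\;Mj+6M-j,\;Mj+4M-j),\]
\[F(w_j):=F(q_j)+(2,0,0),\qquad F(p_j):=F(q_j)+(2,1,0).\]
In the same coordinate order, $F(p_{j+1})=(Mj+5M-j-1,\;Mj+M+2,\;Mj+7M-j)$. The potential differences are therefore as follows.
\[
\begin{array}{c|c|c}
\text{edge}&\text{colour}&\text{difference in }(F_j,F_{j+1},F_{j+2})\\\hline
q_jw_j&j&(2,\;0,\;0)\\
w_jq_{j+3}&j&(3M-2,\;3M-3,\;3M-3)\\
q_jp_{j+1}&j&(5M-j-1,\;-(5M-j-2),\;3M)\\
q_jp_j&j&(2,\;1,\;0)\\
p_{j+1}w_j&j+1&(-(5M-j-3),\;5M-j-2,\;-3M)\\
w_jp_j&j+1&(0,\;1,\;0)
\end{array}
\]
Since $j\leq M$ and $M\geq 15$, every margin is at least $1$. The potentials have norm at most $\beta:=7M$ at terminals, and at most $\gamma:=2M^2$ everywhere.

\emph{The tile.} At $p_j$ insert a copy $C_j$ of the given comb, of type $(j,k,k)$. It fits, because the edges at $p_j$ have the cyclic order $q_jp_j$, $w_jp_j$, $p_jw_{j-1}$, $q_{j-1}p_j$. In $C_M$ we delete the ports of colour $M+1$. At each $w_j$ insert a crossing, deleting the leaving port of colour $j$ if the lane ends there. At each $q_j$ with $j\neq 0$ insert a point. At $q_0$ insert $k$ isolated vertices of potential $0$, each with one entering port and one leaving port towards $p_0$. The one next to lane $0$ has two further leaving ports, towards $w_0$ and $p_1$. Lemma~\ref{assemble} gives a tile $T$ of type $(0,k,1)$, whose strands pass through the tiles at $q_0$, $p_0$ and $w_{-1}$ and contain the strands of $C_0$.

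Let $A$ be $\lambda$-admissible. Call $C_j$ \defn{full} if $A$ contains all of its strands. Then $C_0$ is full. The potential of each terminal of $C_M$ has norm at least $M^2/(14M)>\lambda$ in $T$, so $C_M$ is not full. Choose $j$ such that $C_j$ is full and $C_{j+1}$ is not. Let $b\notin A$ be a vertex on a strand of $C_{j+1}$. This strand has colour $j+1$, and it continues through the crossing at $w_j$ to an entering port $e$ of $C_j$.

Since $5(14M\lambda+2M^2)\leq 15M^2=3375\lambda^2$, the restriction of $A$ to $C_j$ is $3375\lambda^2$-admissible. So $C_j$ has a triple of inner score at least $n$ whose $(j+1)$-route starts at $e$. Extend its $j$-route backwards through $q_j$ and up lane $j$. Extend its $(j-1)$-route backwards through $q_{j-1}$ and up lane $j-1$. Extend its $(j+1)$-route backwards along the strand containing $b$, through $q_{j+1}$, and up lane $j+1$. This gives a triple in $T$.

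The inner components of $C_j-A$ are components of $T-A$, and none of them contains $b$, as $b$ is not in $C_j$. So the component containing $b$ contributes one more pair, and the score is at least $n+1$.
\end{proof}

\begin{proposition}\label{gadgets}
For every $n\geq 1$ there is an $(n,3)$-gadget with at most $2^{2^{O(n)}}$ vertices.
\end{proposition}

\begin{proof}
Let $k_0:=1$ and $k_{h+1}:=hk_h+2$, so that $k_h\leq (h+1)!$. A point with four ports is a $(0,\lambda)$-gadget of width $k_0$ for every $\lambda$. Applying Lemmas~\ref{row}, \ref{comb} and~\ref{tube} in turn produces an $(h+1,\lambda)$-gadget of width $k_{h+1}$ from an $(h,4\cdot 10^7k_{h+1}^2\lambda^2)$-gadget of width $k_h$. This multiplies the number of vertices by $O(\lambda k_{h+1}^3)$. By induction, $(h,\lambda)$-gadgets of width $k_h$ exist for all $h$ and $\lambda$.

To bound the size, let $K:=4\cdot 10^7k_n^2$. Starting from $\lambda=3$, each of the $n$ steps of the recursion at most squares the quantity $K\lambda$. So every value of $\lambda$ used is at most $(3K)^{2^n}$, and the bound follows.
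\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainPlanar}]
Let $n:=3(8\sigma\tau+2)$, and let $G$ be the weighted planar graph given by an $(n,3)$-gadget from Proposition~\ref{gadgets}. Multiply each weight by a generic factor in $[1,2]$ that is sufficiently close to $1$. Then all shortest paths are unique. By Observation~\ref{geodesic}, monochromatic directed paths are still shortest paths, and we still have $\|F(v)-F(u)\|\leq\dist(u,v)$.

Consider any partition of $V(G)$ into connected parts of weak diameter at most $1$. Let $A$ be the union of the parts that meet a strand. Before the perturbation, each strand joined two terminals and had length at most $2$. So each of its vertices was within distance $1$ of a terminal, and has potential of norm at most $2$. Hence $A$ is $3$-admissible. It follows that some triple has score at least $n$, so some $j$-route $P$ meets at least $n/3$ components of $G-A$.

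The coordinate $F_j$ increases along $P$, starting from a value of at least $-1$. The vertices of $P$ with $F_j>3$ form a subpath disjoint from $A$, and so meet at most one component of $G-A$. Thus the subpath $P'$ on which $-1\leq F_j\leq 3$ meets more than $8\sigma\tau$ components. Every part not contained in $A$ is connected and disjoint from $A$, so lies within one component. Hence $P'$ meets more than $8\sigma\tau$ parts.

Divide $[-1,3]$ into $8\sigma$ intervals of length $1/(2\sigma)$. The values of $F_j$ then divide $V(P')$ among at most $8\sigma$ subpaths, each a shortest path of length at most $1/\sigma$. One of them meets more than $\tau$ parts. So $G$ has no $(\sigma,\tau,1)$-scattering partition.
\end{proof}

\section{Graphs with Tied Shortest Paths}

The graphs above have large treewidth because their strands are disjoint and cross one another in large grids. When ties are allowed, a whole bundle of strands can instead pass through a single vertex.

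\begin{proof}[Proof of Theorem~\ref{mainTies}]
We repeat the construction with the following changes. Drawings and condition (T2) are dropped, and all tiles of a type have type $(i,1,1)$. The strands of such a tile are now \emph{all} directed paths of colour $i$ from the terminal with the entering port of colour $i$ to the terminal with the leaving port. Observation~\ref{geodesic} still holds, apart from uniqueness. Lemma~\ref{assemble} is unaffected, as is the proof of Lemma~\ref{tube} with $k=1$. Lemma~\ref{comb} is not needed.

It remains to replace Lemma~\ref{row}, that is, to build an $(n,\lambda)$-comb from an $(n,\lambda')$-gadget with $\lambda'$ sufficiently large. Let $m:=n+1$, and take vertices $x,y,z,v_0,\dots,v_m,g_1,\dots,g_m$ with potentials
\[F(x):=-R^2a_i,\quad F(y):=R^2a_i,\quad F(z):=-Ra_{i+1},\quad F(v_s):=2sa_{i-1},\quad F(g_s):=(2s-1)a_{i-1}.\]
Add the directed path $v_0g_1v_1\dots g_mv_m$ in colour $i-1$, and the edges $zg_s$ in colour $i+1$. In colour $i$, add $xz$, $zy$, and all edges $xg_s$, $xv_s$ and $v_sy$. For large $R$, all margins are at least $1$. Put entering ports of colours $i,i+1,i-1$ at $x,z,v_0$ respectively, and the leaving port at $y$. Assemble with a gadget of type $(i-1,1,1)$ at each $g_s$ and points elsewhere.

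The strands are $xzy$ and the paths $xv_sy$. So a $\lambda$-admissible set $A$ contains all outside neighbours of each gadget, and each component of a gadget minus $A$ is inner. If $A$ contains all strands of some gadget, we extend a triple from that gadget backwards, as in Lemma~\ref{row}. Otherwise, choose in each gadget a strand with a vertex outside $A$. These strands link up through the vertices $v_s$ into one $(i-1)$-route, which meets $m$ inner components. So we have a comb. By induction there is an $(n,3)$-gadget for every $n$. The proof of Theorem~\ref{mainPlanar}, without the perturbation, shows that for large $n$ it is not $(\sigma,\tau)$-scatterable.

Finally, we show by induction that every tile used has a tree-decomposition with bags of size at most $64$, one of which contains all its terminals. Each tile has at most four terminals. Each of the two diagrams has a tree-decomposition with bags of size at most $16$, all containing the terminals of the diagram. For the diagram above, use $x,y,z,v_0$ together with two consecutive vertices of the path. For the diagram of Lemma~\ref{tube}, use the four terminals together with the vertices $q_j,w_j,p_j$ for four consecutive values of $j$. In these bags, replace each vertex $v$ by the terminals of $T_v$. Then attach the decomposition of $T_v$, by the bag containing its terminals, to a bag that contained $v$. This gives the required decomposition.
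\end{proof}

\end{document}
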